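\documentclass[10pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{indentfirst}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mix}{mix}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{\textbf{Percolating Seeds and Consistency\\ in All Dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beluhov showed that the smallest percolating seed for two patterns in the plane is given by a mixed volume, derived a consistency criterion for pairs of partial difference equations, and asked what happens in higher dimensions and with more patterns. For $d$ patterns in $d$ dimensions, we prove that the mixed volume gives the answer up to a constant factor in general position, and up to a factor of $1 + o(1)$ for almost all patterns of given sizes. For almost all such patterns we also prove an exact nonlinear analogue of Bernstein's theorem. The mixed volume bounds the number of degrees of freedom of every multilinear system, and the bound is attained precisely when the equations are pairwise consistent. We classify the systems for which this happens. Finally, one extra pattern changes everything: with three patterns in the plane, the smallest seed is uncomputable and consistency is undecidable.
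\end{abstract}

\section{Introduction} \label{intro}

Let $\A = \{A_1, \ldots, A_k\}$ be a collection of finite subsets of $\Z^d$, each with at least two points. We call them \emph{patterns}. Begin with some set of occupied points, the \emph{seed}. Whenever a translate of a pattern has exactly one vacant point, we are allowed to occupy that point too. The seed \emph{percolates} if every point of $\Z^d$ can be reached by such moves. We write $s(\A)$ for the smallest size of a percolating seed.

This is a special case of $\mathcal{U}$-bootstrap percolation \cite{BSU}; with one pattern, it is also the filling process of \cite{SS}. The problem of determining $s(\A)$ was posed by Beluhov \cite{B}.

For a compact set $K$ and a vector $u$, let $K^u$ be the set of points of $K$ at which $u \cdot x$ is largest. A \emph{stable direction} is a nonzero $u$ such that $|A_i^u| \ge 2$ for all $i$. A finite seed exists precisely when there is no stable direction (Lemma \ref{grow}). Throughout, we write
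\[P_i = \conv A_i, \qquad F = P_1 + \cdots + P_k.\]
When $k = d$, we write $\mix \A$ for the mixed volume of $P_1, \ldots, P_d$.

Beluhov proved that $s(\A) \ge \mix \A$ whenever $k = d$, and that equality holds for $d \le 2$ if there is no stable direction \cite[Theorems 1, 2, 6]{B}. His upper bound rests on the geometry of polygons, and he asked whether analogous results hold in any higher dimension. We give two such results, both valid for all $d$.

Say that $\A$ is in \emph{general position} if, for every vector $u$ (zero included) and every set $I$ of indices $i$ with $|A_i^u| \ge 2$, the polytope $\sum_{i \in I} P_i^u$ has dimension at least $|I|$. For $k = d$ this rules out stable directions, and for $k = d = 2$ it says nothing more.

\begin{theorem} \label{gp} For $d$ patterns in general position in $\Z^d$,
\[\mix \A \le s(\A) \le 1 \cdot 3 \cdots (2d - 1) \cdot \mix \A.\] \end{theorem}

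The patterns here may be of any sizes and shapes. To get the constant down to $1$, we use their arithmetic as well. A \emph{relation} is a family of integers $r_{i, a}$, indexed by the pairs with $a \in A_i$, such that $\sum_a r_{i, a} = 0$ for each $i$ and $\sum_{i, a} r_{i, a} a = 0$. The \emph{girth} of $\A$ is the smallest Euclidean norm of a nonzero relation, or infinity if there is none.

\begin{theorem} \label{girth} Consider $d$ patterns in $\Z^d$ with $m$ points in total, with no stable direction, and with girth at least $N$. Then, for a constant $C$ depending only on $m$,
\[\mix \A \le s(\A) \le \mix \A + \frac{C \vol F}{N}.\] \end{theorem}

We turn next to the partial difference equations which motivate the problem. A \emph{multilinear system} $\Gamma$ consists of one irreducible complex polynomial $Q_i$ for each pattern, of degree exactly one in each of the variables $x_a$ with $a \in A_i$. A \emph{solution} is a function $\eta$ from $\Z^d$ to some field extending $\C$ such that $Q_i$ vanishes at $(\eta(t + a))_{a \in A_i}$ for all $i$ and all $t \in \Z^d$. It is \emph{proper} if no first partial derivative of $Q_i$ vanishes at any of these tuples. Then each value in a tuple is a rational function of the others, and so $\eta$ is determined by its values on any percolating seed. The \emph{dimension} of $\eta$ is the transcendence degree over $\C$ of the field generated by its values. It counts the free parameters in the solution.

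The same definitions apply over a region $T \subseteq \Z^d$, using only the translates contained in $T$. We call $\Gamma$ \emph{consistent over $T$} if it has a proper solution over $T$ whose values on some finite percolating seed for $T$ are algebraically independent. This is equivalent to being proper and consistent in the sense of \cite{B}. By \cite[Theorem 3]{B}, a proper system of two equations with no stable direction is consistent over $\Z^2$ if and only if it is consistent over $F \cap \Z^2$. Beluhov asked for criteria of this kind for $d$ equations in $d$ dimensions, and for further examples of consistent systems.

We call $\Gamma$ \emph{linearisable} if a single M\"obius substitution $x \mapsto y$, applied to all variables, brings all of its equations into the first, or all of them into the second, of the forms
\begin{align}
\sum_{a \in A_i} c_{i, a} y_a &= c_i, && \text{where } c_{i, a} \neq 0 \text{ and } \sigma_j c_i = \sigma_i c_j; \label{add}\\
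\prod_{a \in A_i} y_a^{c_{i, a}} &= c_i, && \text{where } c_{i, a} = \pm 1,\ c_i \neq 0 \text{ and } c_i^{\sigma_j} = c_j^{\sigma_i}. \label{mult}
\end{align}
Here $\sigma_i = \sum_a c_{i, a}$, and the last condition is imposed for all $i$ and $j$.

\begin{theorem} \label{bern} Consider $d \ge 2$ patterns in $\Z^d$ with at least three points each, with $m$ points in total, and with no stable direction. Suppose that their girth is at least $C(\vol F/\mix \A)^{d + 2}$, where $C$ is a large enough constant depending only on $m$. Let $\Gamma$ be any multilinear system with these patterns. Then every proper solution has dimension at most $\mix \A$. Moreover, the following are equivalent:

(i) Some proper solution has dimension exactly $\mix \A$.

(ii) For all $i \neq j$, the system $\{Q_i, Q_j\}$ is consistent over the region $A_i + A_j$.

(iii) The system $\Gamma$ is linearisable. \end{theorem}

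For linear equations with constant coefficients, the bound comes from Bernstein's theorem \cite{Ber}. The point is that nonlinear equations obey it as well, with no error term, and that a finite check detects equality. Since $s(\A) \ge \mix \A$, every system with these patterns which is consistent over $\Z^d$ satisfies (i), and so appears on the list \eqref{add}, \eqref{mult}. The classification is new even for $d = 2$. For small patterns, by contrast, there is a rich supply of nonlinear consistent systems \cite{ABS, B, X}.

The hypotheses of the last two theorems describe the typical case.

\begin{corollary} \label{random} Fix $d \ge 2$ and $m_1, \ldots, m_d \ge 3$ with sum $m$. Let $A_i$ consist of $m_i$ points of $\{1, \ldots, n\}^d$, all points being chosen independently and uniformly. With probability tending to $1$ as $n \to \infty$, we have
\[s(\A) = \big(1 + O(n^{-d/m} \log n)\big) \mix \A,\]
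and the conclusions of Theorem \ref{bern} hold for all multilinear systems with these patterns. \end{corollary}

Finally, Beluhov asked for $s(\A)$ when $\A$ is arbitrary, and doubted that there is a universal formula. We show that there is not even an algorithm, already in the first planar case beyond his.

\begin{theorem} \label{three} No algorithm computes $s(\A)$ for all collections of three patterns in $\Z^2$ with no stable direction. No algorithm decides whether three homogeneous linear equations, with rational coefficients and with such patterns, are consistent over $\Z^2$. \end{theorem}

Consistency of such equations over a finite region is decidable. So, for three equations, no computable finite region can play the role that $F$ plays for two. Earlier hardness results in bootstrap percolation concern other parameters of general update families: see \cite{HM} for NP-hardness, and the discussion of uncomputability in \cite{BBMS}.

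Our upper bounds use mixed subdivisions \cite{HS}, and they match lattice points to translates of patterns as in the resultant matrices of Canny and Emiris \cite{CE}. It is known that the lattice points of the mixed cells determine the solutions of a generic linear system \cite{PS}. However, that requires solving many equations simultaneously, as the dependencies between them may run in cycles. Our task is to break these cycles cheaply. The way we do so for Theorem \ref{girth} is similar in spirit to spatial coupling in coding theory \cite{KRU}.

Section \ref{prelim} collects the basic tools. Theorems \ref{gp} and \ref{girth} are proved in Sections \ref{position} and \ref{large}, Theorem \ref{bern} in Sections \ref{cons-i} and \ref{cons-ii}, and Theorem \ref{three} in Section \ref{undec}. Section \ref{further} records what we leave open.

\section{Preliminaries} \label{prelim}

For a finite region $T$, let $s(\A, T)$ be the smallest size of a seed in $T$ from which all of $T$ can be occupied, using only translates contained in $T$.

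The mixed volume $\mix(K_1, \ldots, K_n)$ of $n$ polytopes in $\R^n$ is the coefficient of $\mu_1 \cdots \mu_n$ in $\vol(\mu_1 K_1 + \cdots + \mu_n K_n)$. We use the following standard facts \cite{S}. The mixed volume is symmetric, nonnegative, monotone, and linear in each argument. It is positive if and only if $\dim \sum_{i \in I} K_i \ge |I|$ for all $I$. If $\langle K, L \rangle$ denotes the mixed volume with $n - 2$ of its arguments fixed, then the Alexandrov--Fenchel inequality $\langle K, L \rangle^2 \ge \langle K, K \rangle \langle L, L \rangle$ holds.

Our first lemma is a version of the familiar fact that large droplets grow when no direction is stable; compare \cite{BSU}.

\begin{lemma} \label{grow} If $\A$ has no stable direction, then $(\delta + F) \cap \Z^d$ percolates for every $\delta \in \R^d$. Otherwise, no finite seed percolates. \end{lemma}

\begin{proof} Let $x$ be a lattice point outside $K = \delta + F$, let $y$ be the point of $K$ nearest to it, and put $u = x - y$. Then $y \in K^u = \delta + \sum P_i^u$. Choose $i$ such that $A_i^u$ is a single point $a$. For any other $b \in A_i$, the point $y - a + b$ lies in $K$ but not in $K^u$. So it is not the point of $K$ nearest to $x - a + b$, and $x - a + b$ is strictly closer to $K$ than $x$ is. Hence we can occupy the lattice points in order of their distance from $K$.

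If $u$ is a stable direction, then no move leads out of a half-space $u \cdot x \le c$. \end{proof}

We now recall mixed subdivisions \cite{HS}. Let $B_1, \ldots, B_\ell$ be finite subsets of $\Z^n$ whose sum affinely spans $\R^n$. Give each $B_i$ a \emph{weight} $\mu_i > 0$ and each $b \in B_i$ a \emph{height} $\omega_i(b)$. Put $K = \sum \mu_i \conv B_i$. A \emph{representation} of $x \in K$ is a family of numbers $\lambda_{i, b} \ge 0$ with $\sum_b \lambda_{i, b} = \mu_i$ and $\sum_{i, b} \lambda_{i, b} b = x$. Its \emph{cost} is $\sum \lambda_{i, b} \omega_i(b)$. Let $\psi(x)$ be the least cost of a representation of $x$.

For a vector $u$, let $Z_i(u)$ be the set of points of $B_i$ at which $u \cdot b - \omega_i(b)$ is largest. If the polytope $\sum \mu_i \conv Z_i(u)$ is $n$-dimensional, we call it the \emph{cell} of \emph{slope} $u$. By linear programming duality, the cells tile $K$. On the cell of slope $u$, the function $\psi$ is affine with gradient $u$, and a representation has least cost if and only if it is supported on the sets $Z_i(u)$. The set of slopes does not depend on the weights.

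\begin{lemma} \label{swap} For almost every $\delta \in \R^n$, no point of $\Z^n - \delta$ lies on the boundary of a cell, and the following holds. Suppose that $\mu_i \ge 1$, that $t \in \Z^n$, and that $t + Z_i(u) - \delta$ is contained in the cell of slope $u$. Then $t + B_i - \delta \subseteq K$, and the function
\[b \mapsto \psi(t + b - \delta) - \omega_i(b)\]
on $B_i$ attains its maximum exactly on $Z_i(u)$. \end{lemma}

\begin{proof} The claim about boundaries is clear. Write the cell as $\conv Z_i(u) + K'$, where $K'$ is the same sum with $\mu_i$ lowered by one. Comparing support functions, we get $t - \delta \in K'$. So $t - \delta$ has a representation with the lowered weights which is supported on the sets $Z_j(u)$. Let its cost be $\gamma$. Adding one unit at $b \in B_i$ gives a representation of $t + b - \delta$ of cost $\gamma + \omega_i(b)$. Thus our function is at most $\gamma$, with equality on $Z_i(u)$.

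Suppose that equality holds at some $b \notin Z_i(u)$. Then $t + b - \delta$ has a representation of least cost which is not supported on the sets $Z_j(u)$, and so it lies in a cell of slope $u' \neq u$. For $a \in Z_i(u)$, the equation $\psi(t + b - \delta) - \omega_i(b) = \psi(t + a - \delta) - \omega_i(a)$ now confines $\delta$ to a hyperplane with normal $u - u'$. Only countably many hyperplanes arise in this way. \end{proof}

\section{General Position} \label{position}

We prove Theorem \ref{gp} by induction on the number of patterns. For this purpose, let $\A$ consist of $k$ patterns in general position in $\Z^n$, so that $k \le n$. Let $G$ be any lattice polytope. Define
\begin{align*}
\bar s(\A, G) &= \int_{[0, 1]^n} s\big(\A, (\delta + F + G) \cap \Z^n\big) \, d\delta,\\
D(\A, G) &= \frac{\partial^k}{\partial \mu_1 \cdots \partial \mu_k} \vol(\mu_1 P_1 + \cdots + \mu_k P_k + G) \Big|_{\mu_1 = \cdots = \mu_k = 1}.
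\end{align*}
We omit $G$ when it is a point. By multilinearity,
\begin{equation} \label{dmix} D(\A, G) = \frac{\mix(P_1, \ldots, P_k, F + G, \ldots, F + G)}{(n - k)!}. \end{equation}
Both $\bar s(\A, G)$ and $D(\A, G)$ vanish unless $F + G$ is $n$-dimensional.

The induction alternates between two steps. In the first, we give up one pattern and regard its hull as part of the region. We must choose a pattern for which this is not too expensive.

\begin{lemma} \label{drop} If $k \ge 1$ and $\dim F = n$, then $D(\A \setminus \{A_i\}, P_i) \le (2k - 1) D(\A)$ for some $i$. \end{lemma}

\begin{proof} We use Fenchel's inequality
\begin{equation} \label{fenchel} \langle J, J \rangle \langle K, L \rangle \le 2 \langle K, J \rangle \langle L, J \rangle. \end{equation}
To recall its proof, put $q(K, L) = \langle K, J \rangle \langle L, J \rangle - \langle J, J \rangle \langle K, L \rangle$. The Alexandrov--Fenchel inequality gives $q(K + tL, K + tL) \ge 0$ for all $t \ge 0$. Hence $-q(K, L) \le \sqrt{q(K, K) q(L, L)} \le \langle K, J \rangle \langle L, J \rangle$, which is \eqref{fenchel}.

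Let $V = \mix(P_1, \ldots, P_k, F, \ldots, F)$. General position with $u = 0$ shows that $V > 0$. Let $w_{ij} V$ be the same mixed volume with the argument $P_i$ replaced by $P_j$, so that $w_{ii} = 1$. For $i \neq j$, apply \eqref{fenchel} in the $i$-th and $j$-th arguments, with $J = P_j$, $K = P_i$, $L = P_l$. We get $w_{ij} w_{jl} \le 2 w_{il}$.

So the binary relation $w_{ij} > 2$ is transitive and irreflexive. Hence there is an $i$ with $w_{ij} \le 2$ for all $j$. Replacing the argument $P_i$ by $F$ multiplies $V$ by $\sum_j w_{ij} \le 2k - 1$, and the result follows from \eqref{dmix}. \end{proof}

In the second step, we slice the region into faces of $F$. Suppose that every $A_i^u$ has at least two points. Let $E$ be the linear space parallel to $F^u$, and identify $E \cap \Z^n$ with $\Z^{\dim E}$. Translating the sets $A_i^u$ into $E$, we get a collection $\A^u$ of $k$ patterns in this lattice. It is again in general position, because $(A_i^u)^v = A_i^{u + \varepsilon v}$ for small $\varepsilon > 0$.

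\begin{lemma} \label{slice} Let $c \ge 0$, and suppose that $\bar s(\A^u) \le c D(\A^u)$ for all $u$ as above. Then $\bar s(\A, G) \le c D(\A, G)$. \end{lemma}

\begin{proof} We may assume that $\dim(F + G) = n$. Form the mixed subdivision of $A_1, \ldots, A_k$ and the vertex set of $G$. Use unit weights, zero heights on the patterns, and generic heights on the vertices of $G$. The cell of slope $u$ is then $F^u + \conv Z$, with $Z = Z_{k + 1}(u)$.

Let $E$ be the linear space parallel to $F^u$, so that $u \perp E$. The heights on $Z$ are an affine function of the images of its points in $\R^n/E$. Since the heights are generic, these images are affinely independent. So $\conv Z$ projects bijectively onto a simplex in $\R^n/E$. Let $v_u$ be the volume of this simplex, normalised by the image of $\Z^n$. If we change the weights of the patterns to $\mu_i$, the volume of the cell becomes $v_u \vol_E(\sum \mu_i P_i^u)$. Summing over the cells and differentiating, we get
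\begin{equation} \label{dsum} D(\A, G) = \sum_u v_u D(\A^u). \end{equation}
Here the cells in which some $A_i^u$ is a single point contribute zero, and are left out.

Take $\delta$ as in Lemma \ref{swap}. Partition $(\delta + F + G) \cap \Z^n$ into the \emph{slices} $(\delta + g + F^u) \cap \Z^n$, where $u$ is a slope and $g \in \conv Z_{k + 1}(u)$. The function $\psi(x - \delta)$ is constant on each slice. We occupy the slices in increasing order of this function. By Lemma \ref{swap}, every translate of $A_i^u$ within the current slice extends to a translate of $A_i$ whose other points lie in earlier slices. So the slice needs no seed points if some $A_i^u$ is a single point. Otherwise, a percolating seed for the slice with respect to $\A^u$ is enough.

Now let $\delta$ be uniform modulo $\Z^n$. The slices of slope $u$ correspond to the lattice points in a random translate of our simplex, and so their expected number is $v_u$. Given the image of $\delta$ in $\R^n/E$, each slice is the set of lattice points in a uniformly random translate of $F^u$ along $E$. Therefore $\bar s(\A, G) \le \sum_u v_u \bar s(\A^u)$, and \eqref{dsum} completes the proof. \end{proof}

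\begin{proposition} \label{region} For $k$ patterns in general position in $\Z^n$ and every lattice polytope $G$, we have $\bar s(\A, G) \le c_k D(\A, G)$, where $c_k = 1 \cdot 3 \cdots (2k - 1)$ and $c_0 = 1$. \end{proposition}

\begin{proof} We use induction on $k$, for all $n$ at once. When $k = 0$, both sides equal $\vol G$. Let $k \ge 1$. By Lemma \ref{slice}, it is enough to treat the case where $G$ is a point and $\dim F = n$. With $i$ as in Lemma \ref{drop},
\[\bar s(\A) \le \bar s(\A \setminus \{A_i\}, P_i) \le c_{k - 1} D(\A \setminus \{A_i\}, P_i) \le c_k D(\A). \qedhere\] \end{proof}

\begin{proof}[Proof of Theorem \ref{gp}] The lower bound is \cite[Theorem 6]{B}. When $k = n = d$, we have $D(\A) = \mix \A$. So, for some $\delta$, the region $(\delta + F) \cap \Z^d$ can be occupied from at most $c_d \mix \A$ points. It percolates by Lemma \ref{grow}. \end{proof}

\section{Large Girth} \label{large}

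Let $\A$ be as in Theorem \ref{girth}. All constants $C_1, C_2, \ldots$ depend only on $m$; notice that $d \le m$. Notice also that $\dim F = d$, as there is no stable direction.

This time we give the patterns nonzero heights. Lemma \ref{swap} would then tell us how to order the lattice points if the heights came from a linear function on $\Z^d$. But such heights do not subdivide $F$ at all. The way out is to use small heights which are linear modulo $1$.

\begin{lemma} \label{heights} There exist heights $\omega_i(a)$ on the patterns and a vector $\theta \in \R^d$ such that: (i) $|\omega_i(a)| \le C_1/N$ for all $i$ and $a$; (ii) $\omega_i(a) - \omega_i(b) \equiv \theta \cdot (a - b) \pmod 1$ for all $a, b \in A_i$; and (iii) $\sum_i (|Z_i(u)| - 1) = d$ for every slope $u$. \end{lemma}

\begin{proof} Let $\mathcal{L} \subseteq \Z^m$ be the lattice of relations, and let $\Omega$ be the set of all $\omega \in \R^m$ with $\omega \cdot r \in \Z$ for all $r \in \mathcal{L}$. For any lattice, the length of its shortest nonzero vector times the covering radius of its dual is at most its rank \cite{Ba}. So $\Omega$ meets every closed ball of radius $m/N$.

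Every $\omega \in \Omega$ satisfies (ii) for some $\theta$. Indeed, $\mathcal{L}$ is the kernel of the map $\Z^m \to \Z^d \times \Z^d$ which sends the basis vector $(i, a)$ to the pair formed by $a$ and the $i$-th unit vector. So $\omega$ induces a homomorphism from the image of this map to $\R/\Z$. As $\R/\Z$ is divisible, it extends to $\Z^d \times \Z^d$, and its restriction to the first factor gives $\theta$.

The sum in (iii) is always at least $d$, since cells are $d$-dimensional. If it is larger, then some nonzero relation $r$ is supported on the sets $Z_i(u)$. We can take $r$ to have minimal support. As $u \cdot a - \omega_i(a)$ is constant on $Z_i(u)$, we get $\omega \cdot r = 0$. Up to scaling, there are at most $2^m$ relations of minimal support. So (iii) holds outside a union of $2^m$ hyperplanes through the origin.

By comparing volumes, the unit ball of $\R^m$ contains a closed ball which misses these hyperplanes and whose radius depends only on $m$. Scale it to radius $m/N$, and choose a point of $\Omega$ in it. \end{proof}

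Fix such heights, and give all patterns the same positive integer weight $M$. A cell is \emph{mixed} if $|Z_i(u)| = 2$ for all $i$. By (iii), every other cell has $|Z_i(u)| = 1$ for some $i$.

For a mixed cell, write $Z_i(u) = \{a_i, a_i + e_i\}$, and let $\Lambda_u$ be the lattice with basis $e_1, \ldots, e_d$. Let $I_u$ be its index in $\Z^d$. The cell is a parallelepiped with edges $Me_1, \ldots, Me_d$. With arbitrary weights, the volume of any cell is proportional to $\prod \mu_i^{|Z_i(u)| - 1}$. Taking the coefficient of $\mu_1 \cdots \mu_d$ gives the well-known formula
\begin{equation} \label{cells} \sum_{\text{mixed}} I_u = \mix \A. \end{equation}

For $\delta$ as in Lemma \ref{swap}, we partition $T = (\delta + MF) \cap \Z^d$ into \emph{blocks}, using the cells translated by $\delta$. The lattice points of a mixed cell are grouped according to their cosets modulo $\Lambda_u$. Each group is an $M \times \cdots \times M$ grid with steps $e_1, \ldots, e_d$, and we call it a \emph{mixed block}. Every other point of $T$ is a block by itself. By \eqref{cells}, there are exactly $\mix \A$ mixed blocks.

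\begin{lemma} \label{sweep} We can choose $\delta$, order the blocks, and declare some of them \emph{exceptional}, so that: (i) The exceptional blocks contain at most $C_2 M^{d + 1} \vol F/N$ points in total; (ii) Any other mixed block can be occupied from the earlier blocks together with any one of its own points; and (iii) Any other block which is not mixed can be occupied from the earlier blocks alone. \end{lemma}

\begin{proof} Choose $\delta \in [0, 1]^d$ and $\gamma \in [0, 1]$ independently and uniformly. For $x \in T$, let $\tau(x) \in [0, 1)$ be the fractional part of
\[\psi(x - \delta) - \theta \cdot x + \gamma.\]
In a mixed cell, $u \cdot e_i = \omega_i(a_i + e_i) - \omega_i(a_i) \equiv \theta \cdot e_i \pmod 1$. So $\tau$ is constant on each block. Order the blocks by $\tau$, breaking ties arbitrarily. Put $\varepsilon = (2dM + 2)C_1/N$, and call a block exceptional when $\tau < \varepsilon$ on it. The expected number of points in such blocks is at most $\varepsilon M^d \vol F$. So some choice of $\delta$ and $\gamma$ satisfies both (i) and Lemma \ref{swap}.

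Suppose that $t + Z_i(u)$ lies in a non-exceptional block, in the cell of slope $u$. Take $a \in Z_i(u)$ and $b \in A_i \setminus Z_i(u)$. By Lemma \ref{swap}, we have $t + b \in T$, and the number
\[\Delta = \big(\psi(t + a - \delta) - \omega_i(a)\big) - \big(\psi(t + b - \delta) - \omega_i(b)\big)\]
is positive. Also $\Delta \le \varepsilon$, since $|\psi| \le dMC_1/N$. By Lemma \ref{heights}(ii), $\tau(t + b) \equiv \tau(t + a) - \Delta \pmod 1$. As $\tau(t + a) \ge \varepsilon$, this congruence is an equality. So $t + b$ lies in an earlier block.

If the cell is not mixed, we apply this with $|Z_i(u)| = 1$ and get (iii). If it is mixed, we see that either one of two neighbouring points of the grid lets us occupy the other. This gives (ii). \end{proof}

\begin{proof}[Proof of Theorem \ref{girth}] Apply Lemma \ref{sweep} with $M = 1$. The exceptional and mixed blocks together form a seed which occupies $T$, and $T$ percolates by Lemma \ref{grow}. The lower bound is again \cite[Theorem 6]{B}. \end{proof}

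\begin{proof}[Proof of Corollary \ref{random}, given Theorem \ref{bern}] Take the difference of two of the random points in each pattern. The determinant of these $d$ vectors, divided by $n^d$, converges in distribution to a random variable which is almost surely nonzero. So, with high probability, all such determinants exceed $n^d/\log n$ in absolute value. Then the points of each pattern are distinct, there is no stable direction, and $\mix \A \ge n^d/\log n$ by monotonicity. As $\vol F \le (dn)^d$, we get $\vol F/\mix \A = O(\log n)$.

There are $O(N^{m - d})$ nonzero integer families $r$ of norm less than $N$ with $\sum_a r_{i, a} = 0$ for all $i$. Each of them is a relation with probability at most $n^{-d}$. So the girth is at least $N = n^{d/m}$ with high probability, and Theorems \ref{girth} and \ref{bern} apply. \end{proof}

\section{Consistency I} \label{cons-i}

Throughout Sections \ref{cons-i} and \ref{cons-ii}, let $\A$ and $\Gamma$ be as in Theorem \ref{bern}. Let $N$ be the girth, and put $\kappa = \vol F/\mix \A \ge 1$. (The girth is finite since $m > 2d$, so the hypothesis includes $\mix \A > 0$.) In this section, we show that a single inconsistent pair of equations destroys a fixed proportion of the degrees of freedom. This loss outweighs the error term of Lemma \ref{sweep}.

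Let $i \neq j$, and put $p = |A_i|$ and $q = |A_j|$. An \emph{array} for the pair $i, j$ is a family of values $\xi_{a, b}$, with $a \in A_i$ and $b \in A_j$, such that every row $(\xi_{a, b})_a$ is a zero of $Q_i$, every column $(\xi_{a, b})_b$ is a zero of $Q_j$, and all first partial derivatives at these zeros are nonzero. If we delete any one row and any one column, the remaining entries generate the same field. So the dimension of an array is at most $(p - 1)(q - 1)$. We call the pair \emph{compatible} if some array attains this bound.

\begin{lemma} \label{array} The pair $i, j$ is compatible if and only if $\{Q_i, Q_j\}$ is consistent over $A_i + A_j$. \end{lemma}

\begin{proof} We may assume that $N > 6$. Then the sums $a + b$ are distinct. Suppose that $t + A_i \subseteq A_i + A_j$, and write $t + a = a' + b$ for two different points $a \in A_i$. The difference of the two equations is a relation of norm at most $6$, so it is zero. This forces $a = a'$ and $t \in A_j$. The same holds with $i$ and $j$ exchanged. Thus the translates in the region are just the rows and columns, and the proper solutions over it are just the arrays.

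Deleting a row and a column leaves a percolating seed of size $(p - 1)(q - 1)$. No smaller seed percolates, since the matrices with zero row and column sums form a space of this dimension and are determined by their entries on the seed. The lemma follows. \end{proof}

\begin{lemma} \label{gap} If some pair $i, j$ is not compatible, then every proper solution $\eta$ has dimension less than $\mix \A$. \end{lemma}

\begin{proof} Apply Lemma \ref{sweep} with $M = \lceil 2^{d + m + 1} \kappa \rceil + 2$. As $MF$ contains a translate of $F$, the set $T$ percolates. So the values of $\eta$ on $T$ generate all of its values.

Call a non-exceptional mixed block \emph{fresh} if some value of $\eta$ on it is transcendental over the field generated by the values on the earlier blocks. By Lemma \ref{sweep}(ii), every value on a fresh block then has this property, and the whole block raises the transcendence degree by exactly one. Non-exceptional blocks which are not fresh do not raise it at all. Hence
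\begin{equation} \label{count} \dim \eta \le \#\{\text{fresh blocks}\} + C_2 M^{d + 1} \vol F/N. \end{equation}

There are at most $2^m$ cells. By \eqref{cells}, we can fix a mixed cell with $I_u \ge 2^{-m} \mix \A$. Let $v$ be the difference of two points of one pattern. The polytope $F$ contains a translate of $\frac{1}{2}([0, v] + [0, e_1] + \cdots + [0, e_d])$. So any $d$ of the vectors $v, e_1, \ldots, e_d$ have determinant at most $2^d \vol F$ in absolute value. By Cramer's rule, the coordinates of $v$ in the basis $e_1, \ldots, e_d$ are at most $2^{d + m} \kappa$ in absolute value.

Put $W = (A_i \setminus \{a_i\}) + (A_j \setminus \{a_j\})$, a set of $w = (p - 1)(q - 1) \le m^2$ points. By the choice of $M$, every coset of $\Lambda_u$ has a representative $t$ such that $t + W$ lies in our cell, translated by $\delta$.

The points of $W$ are distinct modulo $\Lambda_u$. Indeed, an equation $a - a' + b - b' = \sum n_l e_l$ between two of them has $|n_l| \le M$. So it gives a relation of norm at most $4 + 2dM < N$, which must be zero. Looking at the coefficients of $a_i$ and $a_j$, we find that $n_i = n_j = 0$, and then that $a = a'$ and $b = b'$.

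So $t + W$ meets $w$ different mixed blocks. They cannot all be fresh. Otherwise, the values of $\eta$ on $t + W$ would be algebraically independent, and the array $\xi_{a, b} = \eta(t + a + b)$ would make our pair compatible. As $t$ runs over the $I_u$ representatives, each block of the cell is met exactly $w$ times. Hence at least $I_u/w$ of these blocks are not fresh. Now \eqref{count} gives
\[\dim \eta \le \left(1 - \frac{1}{2^m m^2} + \frac{C_3 \kappa^{d + 2}}{N}\right) \mix \A.\]
This is less than $\mix \A$ when the constant in Theorem \ref{bern} is large enough. \end{proof}

\section{Consistency II} \label{cons-ii}

We now determine the systems in which all pairs are compatible. Compatibility is a rational version of the generalised bisymmetry equation, whose solutions are classically known to come from abelian groups; see \cite{AM}. We give a direct proof of the form that we need.

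\begin{lemma} \label{lin} If all pairs are compatible, then $\Gamma$ is linearisable. \end{lemma}

\begin{proof} Fix a pair, write $Q = Q_i$ and $R = Q_j$, and take an array $\xi$ of dimension $(p - 1)(q - 1)$. The entries outside any one row and any one column are algebraically independent. In particular, every row is a generic point of the hypersurface $Q = 0$, and every column is a generic point of $R = 0$.

The derivations of $\C(\xi)$ over $\C$ form a space of dimension $pq - (p + q - 1)$. It is annihilated by the gradients of the $p + q$ equations, so these gradients are linearly dependent. Thus there are multipliers $\mu_b$ and $\nu_a$, not all zero, with
\[\mu_b \, \partial_a Q(\text{row } b) = \nu_a \, \partial_b R(\text{column } a) \qquad \text{for all } a \text{ and } b.\]
As the derivatives are nonzero, so are all of the multipliers.

Choose distinct $a, a', a'' \in A_i$ and distinct $b, b', b'' \in A_j$. On the hypersurface $Q = 0$, express $\partial_a Q/\partial_{a'} Q$ as a rational function $\rho$ of the variables other than $x_{a''}$. Similarly, on $R = 0$, express $\partial_b R/\partial_{b'} R$ as a rational function $\pi$ of the variables other than $x_{b''}$. Eliminating the multipliers, we get
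\[\frac{\rho(\text{row } b)}{\rho(\text{row } b')} = \frac{\pi(\text{column } a)}{\pi(\text{column } a')}.\]
This is an identity in independent variables. The right-hand side involves only two entries of row $b$, so $\rho$ depends only on $x_a$ and $x_{a'}$. In the same way, $\pi$ depends only on $x_b$ and $x_{b'}$. The identity becomes
\[\frac{\rho(x, x')}{\rho(z, z')} = \frac{\pi(x, z)}{\pi(x', z')}.\]
Taking logarithmic derivatives in $x$, we see that $\partial_x \log \rho(x, x')$ and $\partial_x \log \pi(x, z)$ are one and the same function $\ell(x)$ of $x$ alone. It is the logarithmic derivative of a rational function $\alpha(x)$, obtained by fixing $z$ in $\pi$. Taking logarithmic derivatives in $x'$ and $z$ as well, we find that $\rho(x, x')$ and $\pi(x, x')$ are both constant multiples of $\alpha(x)/\alpha(x')$.

Either one of $\rho$ and $\pi$ determines $\ell$. So $\ell$ is independent of the points we chose, and also of the pair $i, j$. We conclude that there are nonzero constants $c_{i, a}$ such that, for all $i$,
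\begin{equation} \label{form} \sum_{a \in A_i} c_{i, a} \, \alpha(x_a) \, dx_a = 0 \qquad \text{on } Q_i = 0. \end{equation}

Fix general complex values for all variables of $Q_i$ except $x_a$ and $x_{a'}$. By multilinearity, $Q_i = 0$ becomes the graph of a M\"obius map $g$. By \eqref{form}, pulling back by $g$ multiplies the form $\alpha(x) \, dx$ by $-c_{i, a}/c_{i, a'}$. Varying $x_{a''}$ produces infinitely many such $g$. So infinitely many M\"obius maps preserve the form.

Hence the form has at most two distinct zeros and poles on the projective line. In a suitable M\"obius coordinate $y$, it is a constant multiple of $y^h \, dy$ for some integer $h$. This form has a finite stabiliser unless $h \in \{0, -1, -2\}$, and inversion exchanges $h = 0$ with $h = -2$.

If $h = 0$, integrating \eqref{form} gives the equations \eqref{add}. If $h = -1$, comparing residues shows that $c_{i, a}/c_{i, a'} = \pm 1$. After scaling the constants, integration gives the equations \eqref{mult}. Finally, evaluate $\sum c_{i, a} c_{j, b} \, y(\xi_{a, b})$, or its multiplicative analogue, first by rows and then by columns. This gives the required condition on $c_i$ and $c_j$. \end{proof}

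\begin{lemma} \label{full} If $\Gamma$ is linearisable, then the largest dimension of a proper solution is $\mix \A$. \end{lemma}

\begin{proof} Let $f_i = \sum c_{i, a} z^a$, a Laurent polynomial in $d$ variables. Bernstein's theorem \cite{Ber} states that, if for each $u \neq 0$ the polynomials $\sum_{a \in A_i^u} c_{i, a} z^a$ have no common zero in $(\C^*)^d$, then $f_1, \ldots, f_d$ have exactly $\mix \A$ common zeros there, counted with multiplicity. In our case one of these polynomials is always a monomial. So $\C[z^{\pm 1}]/(f_1, \ldots, f_d)$ has dimension $\mix \A$. Over any field extending $\C$, the same is then true of the space of solutions $\zeta$ to
\begin{equation} \label{homog} \sum_{a \in A_i} c_{i, a} \zeta(t + a) = 0 \qquad \text{for all } i \text{ and } t. \end{equation}

We begin with the upper bound. Write $dy$ in case \eqref{add}, or $dy/y$ in case \eqref{mult}, as $dx/v(x)$, where $v$ is a nonzero polynomial. On the hypersurface $Q_i = 0$, the expression $v(x_a) \, \partial_a Q_i/c_{i, a}$ does not depend on $a$. Let $\eta$ be a proper solution. On each translate of a pattern, $v(\eta)$ then vanishes either everywhere or nowhere. Where it vanishes, $\eta$ takes values in $\C$.

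Given a derivation $\partial$ of $\C(\eta)$ over $\C$, put $\zeta = \partial \eta/v(\eta)$ where $v(\eta) \neq 0$, and $\zeta = 0$ elsewhere. Differentiating the equations of $\Gamma$ shows that $\zeta$ satisfies \eqref{homog}. The map $\partial \mapsto \zeta$ is linear and injective. So $\dim \eta \le \mix \A$.

We continue with existence. In case \eqref{add}, let $\mathbb{K} = \mathbb{G} = \C$. In case \eqref{mult}, let $\mathbb{K} = \Z$ and $\mathbb{G} = \C^*$, which we write additively. Let $J$ be the ideal of $\mathbb{K}[z^{\pm 1}]$ generated by the $f_i$. The coefficients $c_{i, a}$ are units, so the monomials of a finite percolating seed generate $\mathbb{K}[z^{\pm 1}]/J$ as a $\mathbb{K}$-module. Hence $J$ has height $d$. In a Cohen--Macaulay ring, the Koszul complex of $d$ generators of an ideal of height $d$ is exact in positive degrees \cite{BH}. So all syzygies of the $f_i$ are generated by the trivial ones, $f_j f_i - f_i f_j = 0$.

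Since $f_i(1) = \sigma_i$ and $\sigma_j c_i = \sigma_i c_j$, the rule $\sum g_i f_i \mapsto \sum g_i(1) c_i$ is therefore a well-defined $\mathbb{K}$-linear map $J \to \mathbb{G}$. As $\mathbb{G}$ is an injective $\mathbb{K}$-module, it extends to $\mathbb{K}[z^{\pm 1}]$. The values of the extension on the monomials solve \eqref{add} or \eqref{mult}.

So the solutions with values in $\mathbb{G}$ form a coset of $\operatorname{Hom}_{\mathbb{K}}(\mathbb{K}[z^{\pm 1}]/J, \mathbb{G})$, an algebraic group of dimension $\mix \A$. Its identity component is nontrivial and invariant under translations of $\Z^d$, so no coordinate is constant on it. The generic point of a component of the coset is thus a solution of dimension $\mix \A$ whose values are all transcendental. At such values the M\"obius substitution is invertible, and the equations \eqref{add} and \eqref{mult} have nonzero partial derivatives. We obtain a proper solution of $\Gamma$. \end{proof}

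\begin{proof}[Proof of Theorem \ref{bern}] By Lemma \ref{array}, condition (ii) says that all pairs are compatible. Lemma \ref{gap} shows that (i) implies (ii), Lemma \ref{lin} that (ii) implies (iii), and Lemma \ref{full} that (iii) implies (i). The bound on the dimension follows from Lemma \ref{full} when these conditions hold, and from Lemma \ref{gap} when they fail. \end{proof}

\section{Three Patterns} \label{undec}

We prove Theorem \ref{three} by simulating a Turing machine with many patterns, and then packing all but two of them into one. Let
\[A = \{0, 1\}^2, \qquad B = \{(\pm 1, 0), (0, \pm 1)\}.\]
These patterns have no stable direction and their mixed volume is $4$. By \cite[Theorem 2]{B}, they have a percolating seed of size $4$.

\begin{lemma} \label{machine} Given a Turing machine, we can compute patterns $R_0, \ldots, R_{r - 1}$ in $\Z^2$ such that $s(\{A, B, R_0, \ldots, R_{r - 1}\})$ is at most $3$ if the machine halts on a blank tape, and equals $4$ otherwise. Each $R_j$ contains four points which are not concyclic and no three of which are collinear. \end{lemma}

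\begin{proof} Describe the machine in the usual way as a one-dimensional cellular automaton of radius one. Its alphabet includes a blank symbol, a symbol for the initial head, and a symbol $\mathsf{H}$ which appears only upon halting. Add three symbols $\mathsf{S}$, $\mathsf{L}$, $\mathsf{R}$. A \emph{fact} is a symbol together with a position $(x, t) \in \Z^2$. We derive new facts by the following rules, each of which has one conclusion and is invariant under translation.

From $\mathsf{S}(x, t)$, we may derive any one of $\mathsf{L}(x - 1, t)$, $\mathsf{R}(x + 1, t)$, and the initial head at $(x, t)$. From $\mathsf{L}(x, t)$, we may derive $\mathsf{L}(x - 1, t)$ or a blank at $(x, t)$, and symmetrically for $\mathsf{R}$. From three symbols of the automaton at $(x - 1, t)$, $(x, t)$, $(x + 1, t)$, we may derive the symbol which it produces at $(x, t + 1)$. Starting from $\mathsf{S}(0, 0)$, a fact with symbol $\mathsf{H}$ is derivable if and only if the machine halts.

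Give each symbol four labels of its own, the labels being $1, \ldots, \ell$ in all. Put $\phi(h) = (3h, 3h^2)$ and $K = 12\ell^2$. If $h \neq h'$, then $\phi(h) - \phi(h')$ modulo $K$ determines $h$ and $h'$. The \emph{code} of a fact at position $z$ consists of the four points $Kz + \phi(h)$, where $h$ runs over the labels of its symbol. These points lie on one half of a parabola, so they are not concyclic and no three are collinear.

Our patterns $R_j$ are of three kinds. The first is the code of $\mathsf{S}(0, 0)$. For the second, take a rule, and join the codes of its premises to any one point in the code of its conclusion. For the third, fix a four-point percolating seed for $\{A, B\}$ disjoint from the code of $\mathsf{H}(0, 0)$, and join that code to any one point of the seed.

Three points of the code of $\mathsf{S}(0, 0)$ let us occupy the fourth, and then the union $U$ of the codes of all derivable facts. If the machine halts, the patterns of the third kind go on to produce a percolating seed for $\{A, B\}$.

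Suppose that it does not halt. We claim that no move leads out of $U$. Since $U \subseteq 3\Z^2$, it meets each translate of $A$ or $B$ in at most one point. Now consider a translate of some $R_j$ with at most one point outside $U$. Each translated code in it has at least three points in $U$. By the property of $\phi$, the translation vector lies in $K\Z^2$, and each of these codes belongs to a derivable fact. So the pattern is not of the third kind, and the whole translate lies in $U$. This proves the claim.

A seed of size at most $3$ allows a move only if it lies in a translate of a four-point pattern. These patterns are $A$, $B$, and the code of $\mathsf{S}(0, 0)$. In the last case, we stay within a translate of $U$. In the first two, we stop after one move, because a translate of $A$ or $B$ shares at most two points with any other translate of a pattern. So no such seed percolates. \end{proof}

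\begin{proof}[Proof of Theorem \ref{three}] Take the patterns of Lemma \ref{machine}, and put $\iota(x, y) = (rx, y)$. Let $\A$ consist of
\[\iota A, \qquad \iota B, \qquad R = \bigcup_{j = 0}^{r - 1} \big(\iota R_j + (j, 0)\big).\]
There is no stable direction, as there is none for the first two patterns. Identify each of the $r$ cosets of $\iota \Z^2$ with $\Z^2$. The first two patterns act within each coset as $A$ and $B$. A translate of $R$ meets the cosets in translates of $R_0, \ldots, R_{r - 1}$, in some order.

So every move in a coset is also a legal move there for $\{A, B, R_0, \ldots, R_{r - 1}\}$. If the machine does not halt, every coset needs four seed points, and $s(\A) = 4r$. If it halts, we fill $r - 1$ cosets using four seed points each. All translates of all the $R_j$ then become available in the last coset, where three seed points suffice. So $s(\A) \le 4r - 1$. An algorithm for $s(\A)$ would therefore solve the halting problem.

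For the second claim, give $A$ and $B$ the equations
\[x_{(0, 0)} + x_{(1, 1)} = x_{(1, 0)} + x_{(0, 1)}, \qquad x_{(1, 0)} + x_{(-1, 0)} = x_{(0, 1)} + x_{(0, -1)}.\]
Their common solutions include all sums of $\beta |z|^2$ and an affine function of $z \in \Z^2$. There are no others, as there is a seed of size $4$.

By the last part of Lemma \ref{machine}, each point of $R_j$ lies in the affine span of the rest, and $|z|^2$ is not affine on $R_j$. So we can compute nonzero rational numbers $c_z$, for $z \in R_j$, with $\sum c_z = 0$, $\sum c_z z = 0$, and $\sum c_z |z|^2 = 1$. Use these numbers, for all $j$ together, as the coefficients of a homogeneous linear equation with pattern $R$.

A solution to the equations for $\iota A$ and $\iota B$ has one leading coefficient $\beta$ on each coset. Every translate of the third equation says that these $r$ coefficients sum to zero. So the solution space has dimension $4r - 1$. Restriction to a percolating seed is injective on this space, and the system is consistent exactly when it is bijective for some seed. This means that $s(\A) = 4r - 1$, which happens if and only if the machine halts. \end{proof}

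\section{Further Work} \label{further}

We have not determined $s(\A)$ exactly for $d \ge 3$. The error term in Theorem \ref{girth} is the price of cutting the circle $\R/\Z$ at one point. Can it be removed for almost all patterns? If so, the three conditions of Theorem \ref{bern} would be not only necessary but also sufficient for consistency over $\Z^d$ with those patterns.

The girth hypothesis cannot be dropped from the classification in Theorem \ref{bern}, as the determinantal systems of \cite{B} show. We do not know whether it is needed for the inequality. For arbitrary patterns in general position, Theorem \ref{gp} bounds the dimension of a proper solution by a constant multiple of $\mix \A$. Is the bound $\mix \A$ itself always valid?

Finally, the patterns in Section \ref{undec} are highly structured. It would be interesting to know the order of magnitude of $s(\A)$ for more than $d$ random patterns in $\Z^d$, beginning with three random triangles in the plane.

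\end{document}
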